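\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FP}{\mathrm{FP}}
\allowdisplaybreaks

\begin{document}

\title{Post-Newtonian Inspirals of Spinning Black Holes in Quadratic Modified Gravity:\\
Spin Couplings, Horizon Fluxes and the Phase through 1.5PN Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-circular binaries of black holes with aligned spins in theories where a
massless scalar field couples to the quadratic curvature invariants. The leading
correction to General Relativity is scalar dipole radiation, at $-1$ post-Newtonian (PN)
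order. For non-spinning bodies the flux and phase are known through 1.5PN order, but for
comparable masses the explicit spin dependence has been known only to leading spin-orbit
order. We derive every spin-dependent correction to the gravitational-wave phase through
1.5PN order. The result is of leading order in the coupling and holds for any mass ratio
and any subextremal spins. It requires the next-to-leading spin-orbit and the leading
spin-spin terms of the dipole flux, which we obtain in closed form. It also requires
three horizon effects. First, the scalar field of each hole extracts angular momentum
from the other. This enters at 0.5PN order, together with the leading spin-orbit term,
and survives when dipole radiation vanishes. Second, the same torque spins the holes
down logarithmically in frequency, which produces a logarithm in the phase at 1.5PN
order. Third, ordinary gravitational tidal torques change the scalar charges during the
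inspiral, which corrects the phase at 1PN order. In the test-mass limit, our flux
agrees with black hole perturbation theory.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

Gravitational waves (GWs) from inspiraling black holes (BHs) test gravity at large
curvature. Most of this sensitivity lies in the phase, which records how quickly the
binary loses energy and angular momentum. A theory can thus be tested only as well as
its fluxes are known.

A standard target for such tests is quadratic gravity, in which a scalar field couples
to curvature-squared invariants. Yagi, Stein, Yunes and Tanaka~\cite{YSYT} developed
the post-Newtonian (PN) theory of binaries in this class. They found that the
even-parity sector, which contains Einstein-dilaton-Gauss-Bonnet theory, corrects the
flux of General Relativity (GR) at $-1$PN order. The odd-parity sector, dynamical
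Chern-Simons gravity, corrects it at 2PN order; the corresponding phase was completed
in~\cite{YYT}.

For non-spinning bodies, the even-parity result has since been carried 2.5PN orders
beyond the dipole term, that is, to 1.5PN
order~\cite{Lang,SMB,Shiralilou,BBT,Lyu}; see also~\cite{JPB,AlmeidaKhan}. Less is
known about spin. The scalar charge of a BH is known for any spin~\cite{YSY,PS}, and it
is through this charge that spin enters the non-GR phase in
analyses such as~\cite{Lyu,Population}. The conservative dynamics of spinning bodies
was studied in~\cite{AlmeidaZhou,Lestingi}. The work closest to ours is that of Brax,
Davis, Melville and Wong~\cite{Brax}, who computed the binding energy, radiated power
and phase of scalar-charged binaries to leading spin-orbit order. Higher orders in the
flux are available for a test charge orbiting a Kerr BH~\cite{OTS,Castillo}.

Spinning BHs also exchange angular momentum with the fields around them.
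Press~\cite{Press} showed that a static scalar field exerts a torque on a Kerr BH, and
Cardoso and Pani~\cite{CardosoPani} pointed out that the scalar analogue of tidal
acceleration can far exceed the gravitational one. In GR, horizon fluxes and the drift
they cause in the masses and spins have been included in the
phase~\cite{Alvi,TaylorPoisson,IsoyamaNakano}. To our knowledge, their scalar
counterparts have not been included in the PN phase of comparable-mass binaries.

In this paper we bring the spin-dependent phase to the same order as the non-spinning
one.

\subsection*{Executive Summary of Results}

Our main result is the Fourier phase of
Eqs.~\eqref{eq:phase}--\eqref{eq:psi5L}. It contains all spin-dependent corrections to
GR through 1.5PN order, at leading order in the coupling, for spins aligned or
anti-aligned with the orbital angular momentum. It is not expanded in the spin
magnitudes. It holds for the whole class of theories of~\cite{YSYT}, since odd-parity
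and mixed-parity terms do not contribute at this order.

Table~\ref{tab:summary} lists the ingredients. The flux at infinity,
Eqs.~\eqref{eq:Finf}--\eqref{eq:u5}, gains its spin-spin and next-to-leading spin-orbit
terms. These can be found with little computation because, in harmonic gauge, the
nonlinear source of the scalar field is a double divergence. The scalar torque on each
BH, Eq.~\eqref{eq:torque}, is obtained to next-to-leading order. It is of the same PN
order as the leading spin-orbit flux, so a 0.5PN phase that omits it is incomplete for
BH binaries.

\begin{table}[h]
\begin{tabular}{lll}
\hline\hline
Effect & Order in the phase & Status for comparable masses\\
\hline
Scalar dipole flux & $-1$PN & Ref.~\cite{YSYT}\\
Leading spin-orbit term of the dipole flux & 0.5PN & Ref.~\cite{Brax}\\
Leading spin-orbit terms of the energy and quadrupole fluxes\quad & 1.5PN & Ref.~\cite{Brax}\\
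Spin-spin term of the dipole flux & 1PN & this paper\\
Next-to-leading spin-orbit term of the dipole flux & 1.5PN & this paper\\
Scalar horizon flux and its first correction & 0.5PN, 1.5PN & this paper\\
Drift of the scalar charges & 1PN & this paper\\
Drift of the masses and spins & 1.5PN, with a logarithm\quad & this paper\\
\hline\hline
\end{tabular}
\caption{Contributions to the phase. The known ones are rederived below, so that all
terms share one set of conventions.}
\label{tab:summary}
\end{table}

The rest of the paper proceeds as follows. Section~\ref{sec:theory} defines the theory
and the effective sources. Section~\ref{sec:expansion} expands the scalar equation and
collects the GR trajectories. Sections~\ref{sec:scalar} and~\ref{sec:metric} treat the
scalar field and the metric. Section~\ref{sec:flux} computes the fluxes,
Sec.~\ref{sec:phase} the phase, and Sec.~\ref{sec:conclusions} concludes.
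Appendix~\ref{app:mixed} deals with mixed-parity terms, and Appendix~\ref{app:algebra}
records the algebra behind the spin-orbit flux.

We set $G=c=1$ and measure lengths in units of the total mass $m=m_1+m_2$. The orbital
frequency is $\omega$, the separation is $b$, and $v\equiv(m\omega)^{1/3}$. The spins
are $\bm S_A=m_A^2\chi_A\hat{\bm z}$, with $\hat{\bm z}$ along the orbital angular
momentum and $-1<\chi_A<1$. We define
\begin{gather}
X_A=m_A/m,\qquad \eta=X_1X_2,\qquad \delta=X_1-X_2,\qquad \sigma_A=\sqrt{1-\chi_A^2},\nn\\
a_A=X_A\chi_A,\qquad a_\pm=a_1\pm a_2,\qquad S=X_1a_1+X_2a_2 .
\end{gather}
Note that $\delta\,a_-=2S-a_+$. PN orders are counted from the GR quadrupole flux, so a
term of order $v^n$ relative to the dipole flux is of $(n/2-1)$PN order. In a PN series,
an ellipsis stands for terms beyond the order we need and for terms with no explicit
spin dependence. Explicit spin dependence starts at relative order $v^3$. Through $v^5$,
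it therefore multiplies only the non-spinning terms of order $v^0$ and $v^2$, which we
keep wherever they are needed.

%======================================================================
\section{Modified gravity theories}
\label{sec:theory}

\subsection{Action and scalar charges}

We use the action of~\cite{YSYT}, with a massless scalar and linearized coupling
functions:
\be
\mathcal S=\int d^4x\sqrt{-g}\Big[\kappa R-\frac{\beta}{2}(\nabla\vartheta)^2
+\vartheta\big(\alpha_1R^2+\alpha_2R_{\mu\nu}R^{\mu\nu}
+\alpha_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
+\alpha_4R_{\mu\nu\rho\sigma}{}^*\!R^{\mu\nu\rho\sigma}\big)\Big],
\ee
where $\kappa=1/(16\pi)$. We work to first order in
$\zeta_i=\alpha_i^2/(\beta\kappa m^4)$, writing $\cO(\zeta)$ for anything quadratic in
the $\alpha_i$. In vacuum the Ricci tensor is itself $\cO(\zeta)$, so $\alpha_1$ and
$\alpha_2$ drop out.

It is convenient to rescale the field to $\varphi=\sqrt{4\pi\beta}\,\vartheta$. Its
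stress-energy tensor is
$T_{\mu\nu}=(4\pi)^{-1}[\partial_\mu\varphi\partial_\nu\varphi
-\frac12g_{\mu\nu}(\nabla\varphi)^2]$.
Far from an isolated BH, $\varphi\to Q_A/r$, with~\cite{YSY,PS}
\be
s_A\equiv\frac{Q_A}{m_A}=\frac{\sqrt{\zeta_3}}{X_A^2}\,\frac{2\sigma_A}{1+\sigma_A}
\label{eq:charge}
\ee
for $\alpha_3>0$. The overall sign never matters. Here $m_A$ is the ADM mass of the
isolated BH. The following combinations appear repeatedly:
\begin{gather}
s_-=s_1-s_2,\qquad \epsilon=s_1s_2,\qquad \cA=s_1a_1-s_2a_2,\nn\\
H_0=a_1s_2^2+a_2s_1^2,\qquad H_1=X_2a_1s_2^2+X_1a_2s_1^2 .
\label{eq:combos}
\end{gather}

\subsection{Small deformations and effective sources}
\label{sec:counting}

Outside the strong-field regions, we represent each BH by the usual spinning particle of
GR, with the covariant spin supplementary condition and the Kerr quadrupole. The scalar
charge is included by making the mass depend on the field~\cite{Eardley,DEF}, which adds
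$Q_A\int\varphi\,d\tau_A$ to the action. Absorption is treated separately in
Sec.~\ref{sec:matching}.

We need the dipole flux to relative order $v^5$. We need the binding energy and the
tensor flux to relative order $\zeta v^3$. No other conservative coupling contributes at
these orders, as we now check.

\begin{enumerate}
\item[(i)] With the covariant spin condition, the only worldline coupling linear in
$\varphi$ with one derivative is the dipole coupling
$S_A^\mu\partial_\mu\varphi$, up to total derivatives and terms proportional to the
acceleration. It has odd parity and is proportional to $\alpha_4$. Terms of order
$\alpha_4^2$ start at 2PN order~\cite{YSYT,YYT}. Terms of order $\alpha_3\alpha_4$ are
shown in Appendix~\ref{app:mixed} not to affect the phase through 1.5PN order.

\item[(ii)] Couplings with two derivatives have the schematic form
$Q_Am_A^2\nabla\nabla\varphi$ or $Q_Am_A^2\,\varphi\,\mathrm{Riem}$. They include the
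spin-induced scalar quadrupole. Their contribution to the binary's dipole moment follows
by replacing $\varphi$ with $x^ie^{i\omega t}$. Since $\nabla\nabla$ of this function is
$\cO(m/b^2)$, the contribution is $\cO(Qm^3/b^2)$, or $v^6$ relative to $Qb$. They
correct the scalar quadrupole moment and the potential at relative order $v^4$. All
these are 2PN effects, as is the $\cO(\zeta)$ change in the spin-induced mass quadrupole.

\item[(iii)] The bulk source $\alpha_3\,\mathrm{Riem}^2$, with one curvature from each
body, supplies a charge of order $\alpha_3m_1m_2/b^3$. This is $v^6$ relative to $Q_A$.

\item[(iv)] A worldline term in $\varphi^2$ has an $\cO(\zeta)$ coefficient and affects
the flux at $\cO(\zeta^2)$. A polarizability term $m_A^3(\nabla\varphi)^2$ corrects the
dipole moment and the potential at relative order $v^6$.
\end{enumerate}

The scalar flux is already $\cO(\zeta)$. To compute it, we may therefore treat $\varphi$
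as a test field on the spacetime of a GR binary.

%======================================================================
\section{Expansion of the field equations}
\label{sec:expansion}

\subsection{Scalar field}

Let $\bar h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{-g}\,g^{\mu\nu}$ for the GR binary, in harmonic
gauge $\partial_\mu\bar h^{\mu\nu}=0$. The scalar equation is
$\partial_\mu(\sqrt{-g}\,g^{\mu\nu}\partial_\nu\varphi)=-4\pi\rho$, with
\be
\rho=\sum_AQ_Az_A\,\delta^{(3)}(\bm x-\bm x_A),\qquad z_A=\frac{d\tau_A}{dt}.
\ee
Using the gauge condition, it becomes
\be
\square_\eta\varphi=-4\pi\Sigma,\qquad
\Sigma=\rho-\frac{1}{4\pi}\,\partial_\mu\partial_\nu\big(\bar h^{\mu\nu}\varphi\big).
\label{eq:wave}
\ee
Self-fields are removed by dimensional regularization, which respects the Leibniz rule
and produces no poles at this order.

At leading order $\bar h^{00}=4U$ and $\bar h^{0i}=4V^i$, while
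$\bar h^{ij}=\cO(v^4)$. With $r_A=|\bm x-\bm x_A|$, and to linear order in spin, the
potentials are~\cite{BlanchetLRR}
\be
U=\sum_A\Big[\frac{m_A}{r_A}-2(\bm v_A\times\bm S_A)\cdot\nabla\frac1{r_A}\Big],\qquad
\bm V=\sum_A\Big[\frac{m_A\bm v_A}{r_A}-\frac12\,\bm S_A\times\nabla\frac1{r_A}\Big].
\label{eq:potentials}
\ee

\subsection{Post-Newtonian trajectories and redshifts}

Let $\bm n$ be the unit vector from body 2 to body 1, and let
$\bm\lambda=\hat{\bm z}\times\bm n$. In the center-of-mass frame we write
\be
\bm x_1=y_1\bm n,\qquad \bm x_2=-y_2\bm n,\qquad y_1=X_2b+\xi,\qquad y_2=X_1b-\xi .
\ee
We take two GR results from Boh\'e, Marsat, Faye and Blanchet~\cite{BMFB}, whose spin
variables are $S_\ell=S$ and $\Sigma_\ell=-a_-$. The first is the harmonic-coordinate
separation. With the spin-spin term of~\cite{Kidder,Poisson98} added, it reads
\be
\frac1b=v^2\Big\{1+\Big(1-\frac\eta3\Big)v^2+\Big(\frac53S-\delta a_-\Big)v^3
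-\frac12a_+^2v^4+\Big[\Big(\frac{10}3+\frac89\eta\Big)S-2\delta a_-\Big]v^5
+\dots\Big\}.
\ee
Its inverse is
\be
b=v^{-2}\Big\{1-\Big(1-\frac\eta3\Big)v^2-\Big(a_+-\frac S3\Big)v^3+\frac12a_+^2v^4
-\frac23\eta\,(a_++S)v^5+\dots\Big\}.
\label{eq:b}
\ee
The second is the center-of-mass shift, Eq.~(3.3c) of~\cite{BMFB}. For circular orbits
with aligned spins it reduces to
\be
\xi=\eta b\Big\{\frac\delta2\Big(b^2\omega^2-\frac1b\Big)-\omega a_-
-\frac\omega b\Big[\frac12\delta S+\Big(\frac52-\eta\Big)a_-\Big]+\dots\Big\}.
\ee
Equation~\eqref{eq:b} gives $b^2\omega^2-1/b=-(3a_+-S)v^5+\dots$, and so
\be
\xi=-\eta b\,v^3\Big\{a_-+\Big[\frac32\delta a_++\Big(\frac52-\eta\Big)a_-\Big]v^2\Big\}
+\dots
\ee
Combining this with Eq.~\eqref{eq:b}, we find
\begin{gather}
y_1=X_2v^{-2}\Big[1-\Big(1-\frac\eta3\Big)v^2+Y_1^{(3)}v^3+\frac12a_+^2v^4
+Y_1^{(5)}v^5+\dots\Big],\label{eq:y1}\\
Y_1^{(3)}=-a_1-\frac23S,\qquad
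Y_1^{(5)}=-\Big(3X_1^2+\frac23\eta\Big)a_1+\frac53\eta\,a_2 .\label{eq:Y}
\end{gather}
Here and below, quantities for body 2 follow from $1\leftrightarrow2$.

The redshift is $z_1=1-U-\frac12v_1^2+4\bm V\cdot\bm v_1+\dots$, with the potentials
evaluated at $\bm x_1$. The spin of body 2 contributes $-2X_1S_2\omega/b$ to $U$ and
$S_2\bm\lambda/(2b^2)$ to $\bm V$, hence $2S_2v^5$ to $z_1$. Inserting
Eqs.~\eqref{eq:b} and~\eqref{eq:y1} in the remaining terms,
$-X_2/b-\frac12\omega^2y_1^2$, gives
\be
z_1=1-\Big(X_2+\frac12X_2^2\Big)v^2+\Big[(1+X_2)X_2a_2-\frac23\eta S\Big]v^5+\dots,
\label{eq:z1}
\ee
in agreement with~\cite{BBL}.

%======================================================================
\section{Scalar field evolution}
\label{sec:scalar}

We now solve Eq.~\eqref{eq:wave} in the near zone, match the solution to the inner zone
of each BH, and find the field in the far zone.

\subsection{Near zone solution}

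The nonlinear source in Eq.~\eqref{eq:wave} equals
$-(4\pi)^{-1}\bar h^{\mu\nu}\partial_\mu\partial_\nu\varphi$, which is of relative order
$v^4$. The total charge is constant on the orbital time scale, so radiation reaction
starts at relative order $v^3$. Therefore
\be
\varphi=\sum_AQ_A\Big[\frac{z_A}{r_A}+\frac12\partial_t^2r_A\Big]
\label{eq:NZ}
\ee
up to relative order $v^3$, where
$\partial_t^2r_A=[v_A^2-(\bm n_A\cdot\bm v_A)^2]/r_A-\bm n_A\cdot\dot{\bm v}_A$ and
$\bm n_A=(\bm x-\bm x_A)/r_A$.

We need the term of $\varphi$ that is linear in the local inertial coordinates $X^a$ of
body 1. The 1PN transformation to these coordinates~\cite{DSX,TaylorPoisson} is at most
quadratic in $X^a$ in its spatial part, and linear in its time part. It turns the $A=1$
part of Eq.~\eqref{eq:NZ} into terms of degree $-1$ and $0$ in $X^a$. Only body 2
contributes at degree one.

The component of this gradient along $\bm\lambda$ vanishes, because Eq.~\eqref{eq:NZ} is
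invariant under reversing both $t$ and $\bm\lambda$. The direction $\bm n$ is orthogonal
to $\bm v_1$, so the unit vector along it is $(1-X_2/b)\,\bm n\cdot\nabla$. At $\bm x_1$
we have $\nabla\partial_t^2r_2=-v_2^2\bm n/b^2$, and $z_2=1-X_1/b-v_2^2/2$. Thus
$\varphi\supset-g_1\,\bm n\cdot\bm X$, with
\be
g_1=\frac{Q_2}{b^2}\Big(z_2+\frac{v_2^2}2-\frac{X_2}b\Big)
=\frac{Q_2}{b^2}\Big(1-\frac1b\Big)
=Q_2v^4\Big[1+\Big(1-\frac23\eta\Big)v^2+\cO(v^3)\Big].
\label{eq:g}
\ee

\subsection{Matching near zone and strong-field solutions}
\label{sec:matching}

In the inner zone of body 1, this scalar tide is a perturbation of a Kerr BH. It rotates
at frequency $\omega[1+\cO(v^2)]$, so it is static up to corrections of order
$m_1\omega\sim v^3$. Let $a=S_1/m_1$ be the Kerr parameter, and use ingoing Kerr
coordinates $(w,r,\theta,\tilde\phi)$. A static field $R(r)\sin\theta\,e^{i\tilde\phi}$
solves the wave equation if
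\be
\big[(r^2-2m_1r+a^2)R'\big]'+2iaR'-2R=0 .
\ee
The solution regular on the future horizon is $R=r-m_1+ia$. Matching to
Eq.~\eqref{eq:g} gives
\be
\varphi\supset-g_1\,\mathrm{Re}\big[(r-m_1+ia)\sin\theta\,e^{i\tilde\phi}\big],
\ee
up to a constant azimuthal phase.

The horizon is generated by $k=\partial_w+\Omega_H\partial_{\tilde\phi}$, and its area
element is $(r_+^2+a^2)\sin\theta\,d\theta\,d\tilde\phi$. We also have
$\Omega_H(r_+^2+a^2)=a$ and $|r_+-m_1+ia|^2=m_1^2$. The torque on the BH is then
\be
\frac{dS_1}{d\tau_1}=-\oint T_{\mu\nu}k^\mu(\partial_{\tilde\phi})^\nu dA
=-\frac{\Omega_H}{4\pi}\oint(\partial_{\tilde\phi}\varphi)^2dA
=-\frac13m_1S_1g_1^2 .
\label{eq:press}
\ee
This is the static torque studied by Press~\cite{Press}. It is exact in $\chi_1$.

Other $\cO(\zeta)$ contributions to the torque are smaller. The BH's own hair is
axisymmetric and does not interfere with the tide. Gravitational tides also perturb
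$\varphi$, through the source $\alpha_3\,\mathrm{Riem}^2$. The electric quadrupole tide
does so at relative order $v^2$, but it has azimuthal numbers $0$ and $\pm2$, so it
enters the torque only through its square. The first tide with azimuthal number $\pm1$
is the magnetic quadrupole, at relative order $v^3$. The $\cO(\zeta)$ correction to the
gravitational torque is of relative order $v^4$, as is the contribution of the scalar
quadrupole tide.

Multiplying Eq.~\eqref{eq:press} by $z_1$ and using Eq.~\eqref{eq:g}, we obtain
\be
\dot S_1=-\frac{\eta^2}3\,s_2^2\,v^8
\Big\{a_1\Big[1+\Big(2-\frac32X_2-\frac56\eta\Big)v^2\Big]+\cO(v^3)\Big\},\qquad
\dot m_1=\omega\dot S_1\big[1+\cO(v^2)\big].
\label{eq:torque}
\ee
The second relation holds because the perturbation rotates rigidly.

\subsection{Far-zone field point solutions}

The scalar multipole moments of the source are~\cite{Blanchet98,BBT}
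\be
I_L=\FP\int d^3x\,x^{\langle L\rangle}\Big[\Sigma
+\frac{r^2}{2(2\ell+3)}\partial_t^2\Sigma+\dots\Big],
\label{eq:moments}
\ee
where $\FP$ is the finite part at $B=0$ after inserting a factor $r^B$. The flux is
\be
\cF_\infty=\frac13\ddot I_i\ddot I_i+\frac1{30}\dddot I_{ij}\dddot I_{ij}+\dots
\label{eq:fluxformula}
\ee
The monopole is constant on a circular orbit and does not radiate. The octupole flux is
of relative order $v^4$ and depends on spin only at order $v^7$. Nonlinear propagation
adds the dipole tail at relative order $v^3$, and further terms at order
$v^5$~\cite{BBT}. All of these depend on spin only from order $v^6$.

Consider the dipole. We insert Eq.~\eqref{eq:wave} into Eq.~\eqref{eq:moments} and
integrate by parts. The term $\partial_j\partial_k(\bar h^{jk}\varphi)$ drops out of
$\int x^i\Sigma$, because $x^i$ is linear. This leaves
\be
I_i=\sum_AQ_Az_Ax_A^i+\frac1{10}\frac{d^2}{dt^2}\sum_AQ_Az_A|\bm x_A|^2x_A^i
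+\frac2\pi\frac d{dt}\FP\!\int\! V^i\varphi\,d^3x
-\frac1\pi\frac{d^2}{dt^2}\FP\!\int\! x^iU\varphi\,d^3x+\dots
\label{eq:dipole}
\ee
Derivatives of $r^B$ could leave surface terms, but none depends on spin at this order.
The spin part of $\bar h^{jk}\varphi$ falls off as $r^{-3}$, which is too fast to
produce a pole. The $r^{-2}$ spin part of $V^j$ has no radial component, so it produces
none either.

Both integrals in Eq.~\eqref{eq:dipole} start at relative order $v^4$. The spin part of
$\bm V$ is smaller than its orbital part by one power of $v$, so it contributes at order
$v^5$. Every other spin dependence of these integrals, and of the nonlinear terms not
displayed, is of order $v^6$ or higher.

To evaluate the spin part of $\int\bm V\varphi$, we use~\cite{BlanchetLRR,YSYT}
\be
\FP\int\frac{d^3x}{r_Ar_B}=-2\pi|\bm x_A-\bm x_B| ,
\ee
and convert field-point derivatives to derivatives with respect to $\bm x_A$. The terms
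with $A=B$ vanish. The others give
\be
\FP\int\bm V_{\rm spin}\,\varphi\,d^3x
=-\pi\big(Q_2\bm S_1-Q_1\bm S_2\big)\times\bm n
=-\pi(Q_2S_1-Q_1S_2)\,\bm\lambda .
\ee
Since $\dot{\bm\lambda}=-\omega\bm n$, the dipole is $I_i=Dn^i$, with
\be
D=Q_1\Big[z_1y_1\Big(1-\frac{\omega^2y_1^2}{10}\Big)-2\omega S_2\Big]
-(1\leftrightarrow2)+\dots
\label{eq:D}
\ee

We now substitute Eqs.~\eqref{eq:y1} and~\eqref{eq:z1}. The result is
\be
D=\eta v^{-2}(s_1c_1-s_2c_2),\qquad
c_1=1+c_1^{(2)}v^2+Y_1^{(3)}v^3+\frac12a_+^2v^4+c_1^{(5)}v^5+\dots,
\label{eq:Dc}
\ee
where
\begin{align}
c_1^{(2)}&=-1-\frac23X_2-\frac{14}{15}X_2^2,\label{eq:c2}\\
c_1^{(5)}&=Y_1^{(5)}-\Big(X_2+\frac45X_2^2\Big)Y_1^{(3)}+(1+X_2)X_2a_2
-\frac23\eta S-2a_2\nn\\
&=\Big(\frac95-\frac{31}{15}X_1-\frac{59}{15}X_1^2+\frac65X_1^3\Big)a_1
+\Big(-2+\frac83X_2-\frac23X_2^2+\frac65X_2^3\Big)a_2 .\label{eq:c5}
\end{align}

The quadrupole flux is of order $v^2$ relative to the dipole flux. We thus need $I_{ij}$
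only through relative order $v^3$, where spin enters through the positions alone. Its
radiating part is $I_{ij}=D_2\,n^{\langle i}n^{j\rangle}$, with
\be
D_2=\sum_AQ_Ay_A^2+\dots
=\eta v^{-4}\big[s_1X_2\big(1+2Y_1^{(3)}v^3\big)+(1\leftrightarrow2)+\dots\big].
\label{eq:D2}
\ee

%======================================================================
\section{Metric evolution}
\label{sec:metric}

The scalar field also changes the orbit, and with it the binding energy and the tensor
flux. These changes start at 0PN order, so we need only their leading spin-orbit terms.
Such terms were first obtained in~\cite{Brax}. We rederive them in our variables.

The coupling $Q_A\int\varphi\,d\tau_A$ contains no explicit spin dependence. Scalar
exchange then only replaces Newton's constant by $\cG=1+\epsilon$ in the Newtonian
potential. The spin-orbit Lagrangian keeps its GR form~\cite{LeviSteinhoff}, provided
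that the accelerations in it are not eliminated:
\be
\mathcal L=\sum_A\frac12m_Av_A^2+\frac{\cG m_1m_2}b
+\Big\{\frac{2m_2}{b^2}\bm S_1\cdot[(\bm v_1-\bm v_2)\times\bm n]
+\frac12\bm S_1\cdot(\bm v_1\times\dot{\bm v}_1)+(1\leftrightarrow2)\Big\}.
\ee
On a circular orbit this becomes
\be
\frac{\mathcal L}\eta=\frac12b^2\omega^2+\frac\cG b-\frac{2a_+\omega}b
+\frac12(a_+-S)\,b^2\omega^3 .
\ee
Extremizing over $b$ gives
\begin{align}
b&=\cG^{1/3}v^{-2}\Big[1-\frac13\Big(\frac{2a_+}\cG+a_+-S\Big)v^3\Big],\label{eq:bG}\\
\mathcal L(\omega)&=\eta\,\cG^{2/3}\Big[\frac32v^2
-\Big(\frac{2a_+}\cG-\frac{a_+-S}2\Big)v^5\Big].\label{eq:Lomega}
\end{align}
The orbital angular momentum is $L=\partial\mathcal L/\partial\omega$ and the binding
energy is $E=\omega L-\mathcal L$. Hence
\be
e\equiv-\frac1{\eta v}\frac{\partial E}{\partial v}
=\cG^{2/3}\Big\{1+\Big[\frac{20a_+}{3\cG}-\frac53(a_+-S)\Big]v^3+\dots\Big\}.
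\label{eq:eG}
\ee

The scalar field contributes $\dot\varphi^2/(2\pi)$ to the source $T^{00}+T^{ii}$ of the
mass moments, which is a 2PN term. The spin-orbit moments therefore keep their GR
form~\cite{Kidder,BBF}. For the mass and current quadrupoles,
\begin{align}
M_{ij}&=\sum_A\Big[m_Ax_A^{\langle i}x_A^{j\rangle}
+\frac83x_A^{\langle i}(\bm v_A\times\bm S_A)^{j\rangle}
-\frac43v_A^{\langle i}(\bm x_A\times\bm S_A)^{j\rangle}\Big],\\
J_{ij}&=\sum_A\Big[m_Ax_A^{\langle i}(\bm x_A\times\bm v_A)^{j\rangle}
+\frac32x_A^{\langle i}S_A^{j\rangle}\Big].
\end{align}
Their radiating parts are
\be
M_{ij}=\eta b^2\Big[1+\frac43(a_+-S)\,\omega\Big]n^{\langle i}n^{j\rangle},\qquad
J_{ij}=\eta b\Big[-\delta\,b^2\omega+\frac32a_-\Big]n^{\langle i}\hat z^{j\rangle}.
\ee
The tensor flux is
$\frac15\dddot M_{ij}\dddot M_{ij}+\frac{16}{45}\dddot J_{ij}\dddot J_{ij}+\dots$
We write it as $\frac{32}5\eta^2v^{10}f$. Using Eq.~\eqref{eq:bG}, we find
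\be
f=\cG^{4/3}\Big\{1+\Big[\frac43\Big(a_+-S-\frac{2a_+}\cG\Big)
-\frac{\delta a_-}{12}\Big]v^3+\dots\Big\}.
\label{eq:fG}
\ee
At $\cG=1$, Eqs.~\eqref{eq:eG} and~\eqref{eq:fG} reduce to the GR expressions quoted in
Sec.~\ref{sec:phase}.

%======================================================================
\section{Energy flux}
\label{sec:flux}

\subsection{Scalar flux at infinity}

For circular orbits, Eq.~\eqref{eq:fluxformula} reads
$\cF_\infty=\frac13\omega^4D^2+\frac{16}{15}\omega^6D_2^2+\dots$
Inserting Eqs.~\eqref{eq:Dc} and~\eqref{eq:D2} (see Appendix~\ref{app:algebra}), we
obtain
\be
\cF_\infty=\frac{\eta^2}3v^8\big[s_-^2+u_2v^2+u_3v^3+u_4v^4+u_5v^5+\dots\big],
\label{eq:Finf}
\ee
with
\begin{align}
u_2&=-\Big(2+\frac43\eta\Big)s_-^2+\frac{16}5\epsilon,\\
u_3&=-\frac43S\,s_-^2-2s_-\cA,\\
u_4&=a_+^2s_-^2,\\
u_5&=\Big[\Big(-4+\frac{16}3\eta\Big)a_++\Big(\frac43+\frac{44}9\eta\Big)S\Big]s_-^2
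+\frac{14}3\eta\,s_-\cA-\frac{16}{15}(9a_++2S)\,\epsilon .\label{eq:u5}
\end{align}
For $\chi_A=0$ we have $s_-^2=\zeta_3\delta^2/\eta^4$, and the first term is the dipole
flux of~\cite{YSYT}.

We can test Eq.~\eqref{eq:Finf} against BH perturbation theory. Let body 1 be a
non-spinning test charge, so that $X_2\to1$, $s_2=a_1=0$ and $a_+=S=\chi_2\equiv\chi$.
Then
\be
\cF_\infty=\frac{Q_1^2}3v^8\Big[1-2v^2-\frac43\chi v^3+\chi^2v^4-\frac83\chi v^5
+\dots\Big].
\ee
The Boyer-Lindquist radius $p$ satisfies $v^3=1/(p^{3/2}+\chi)$. In terms of it,
\be
\cF_\infty=\frac{Q_1^2}{3p^4}\Big[1-\frac2p-\frac{4\chi}{p^{3/2}}+\frac{\chi^2}{p^2}
+\frac{4\chi}{p^{5/2}}+\dots\Big].
\ee
All of these coefficients agree with the equatorial case of Eq.~(4.5)
of~\cite{Castillo}, which was derived from the Teukolsky equation. The last one tests
the redshift, the retardation term and the nonlinear term in Eq.~\eqref{eq:D}.

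\subsection{Horizon flux}

We assume that the inspiral is adiabatic and use angular momentum balance,
\be
\frac d{dt}\big[L(\omega;m_A,S_A)+S_1+S_2\big]=-\frac{\cF_{\rm rad}}\omega ,
\ee
where $\cF_{\rm rad}$ is the total energy flux at infinity. At fixed masses and spins,
$\omega\,\partial L/\partial\omega=\partial E/\partial\omega$. It follows that
\be
\frac{\partial E}{\partial\omega}\,\dot\omega=-\cF_{\rm rad}-\cF_H,\qquad
\cF_H=\omega\sum_A\dot S_A\Big(1+\frac{\partial L}{\partial S_A}
+\omega\frac{\partial L}{\partial m_A}\Big).
\label{eq:balance}
\ee
From Eq.~\eqref{eq:Lomega} at $\cG=1$, and from the Newtonian expression
$L=m_1m_2(m\omega)^{-1/3}$,
\be
\frac{\partial L}{\partial S_1}=\Big(-\frac{10}3X_2+\frac56X_2^2\Big)v^2,\qquad
\omega\frac{\partial L}{\partial m_1}=\Big(X_2-\frac\eta3\Big)v^2 .
\ee
These add up to $-(\frac32X_2+\frac76\eta)v^2$. With Eq.~\eqref{eq:torque}, the scalar
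part of $\cF_H$ is
\be
\cF_H^{(\varphi)}=-\frac{\eta^2}3v^{11}
\Big\{H_0+\big[2(1-\eta)H_0-3H_1\big]v^2+\cO(v^3)\Big\}.
\label{eq:FH}
\ee
This flux is of the same order as the $u_3$ term of Eq.~\eqref{eq:Finf}. It is negative
for prograde spins, when the BHs feed energy into the orbit.

The leading gravitational torque is~\cite{Alvi}
\be
\dot S_1^{\rm GR}=-\frac85\,\frac{m_1^5m_2^2}{b^6}\,\chi_1(1+3\chi_1^2).
\label{eq:GRtorque}
\ee
Its contribution to $\cF_H$ amounts to adding $-\frac14\cK v^5$ to $f$, where
\be
\cK=\sum_AX_A^3\chi_A(1+3\chi_A^2).
\ee

\subsection{Drift of the black hole parameters}

The masses and spins in Eq.~\eqref{eq:balance} are instantaneous values. To integrate
their evolution, the leading-order rate $\dot v=\frac{32}5\eta v^9$ suffices.
Equations~\eqref{eq:torque} and~\eqref{eq:GRtorque} then give
\begin{align}
S_1(v)&=S_1-\frac{\eta}{16}X_1^2a_1(1+3\chi_1^2)\,v^4
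-\frac{5\eta}{96}\,a_1s_2^2\ln\frac v{v_0}+\cO(v^6,\zeta v^2),\label{eq:Sdrift}\\
m_1(v)&=m_1-\frac{5\eta}{288}\,a_1s_2^2\,v^3+\cO(v^7,\zeta v^5).\label{eq:mdrift}
\end{align}
From here on, $m_A$ and $S_A$ denote the integration constants in these equations, and
$v$ is defined with the constant total mass. The logarithm forces us to choose a
reference velocity $v_0$ in defining $S_A$.

The $v^4$ term in Eq.~\eqref{eq:Sdrift} affects the GR phase only at 3.5PN order. Here
it matters much earlier, because the charges depend on $\chi_A$ at leading order.
Equation~\eqref{eq:charge} gives
$\partial\ln s_A/\partial\chi_A=-\chi_A/[\sigma_A^2(1+\sigma_A)]$, so
\be
s_A(v)=s_A\Big(1+\frac\eta{16}\gamma_Av^4\Big),\qquad
\gamma_A=X_A\,\frac{(1-\sigma_A)(1+3\chi_A^2)}{\sigma_A^2}.
\ee
The strength of the dipole flux therefore evolves as
\be
s_-^2(v)=s_-^2+\frac\eta8\,s_-\cC\,v^4,\qquad \cC\equiv s_1\gamma_1-s_2\gamma_2 .
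\label{eq:sdrift}
\ee
This expansion is not uniform near extremality. It requires $v^4\ll\sigma_A^2$.

%======================================================================
\section{Impact on gravitational wave phase}
\label{sec:phase}

Let us write the solution of Eq.~\eqref{eq:balance} as
\be
\frac1{\dot\omega}=\frac5{96\eta}\,v^{-11}\cR,\qquad
\cR=\frac{e_{\rm GR}}{f_{\rm GR}}-\frac5{96}v^{-2}\sum_nP_nv^n .
\label{eq:R}
\ee
The GR functions are $e_{\rm GR}=1+\sum e_nv^n$ and $f_{\rm GR}=1+\sum f_nv^n$. The
coefficients we need are~\cite{BlanchetLRR,BBF,Kidder,Poisson98}
\begin{align}
e_2&=-\frac32-\frac\eta6, &
f_2&=-\frac{1247}{336}-\frac{35}{12}\eta,\nn\\
e_3&=5a_++\frac53S, &
f_3&=-\frac54a_+-\frac32S,\nn\\
e_4&=-3a_+^2, &
f_4&=2a_+^2+\frac1{16}a_-^2,\nn\\
e_5&=\Big(\frac{21}2-\frac{35}3\eta\Big)a_++\Big(\frac{35}2-\frac7{18}\eta\Big)S, &
f_5&=\Big(-\frac{13}{16}+\frac{43}4\eta\Big)a_+
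+\Big(-\frac{23}8+\frac{157}{18}\eta\Big)S-\frac\cK4 .
\end{align}
For $n\ge3$, here and below, we display only the part with explicit spin dependence.
The $P_n$ receive four contributions.

\emph{Scalar flux at infinity.} This contributes the bracket of Eq.~\eqref{eq:Finf}
multiplied by $e_{\rm GR}/f_{\rm GR}^2=1+\sum w_nv^n$. We have $w_n=e_n-2f_n$ for
$n\le4$, and $w_5=e_5-2f_5-2e_2f_3-2e_3f_2+6f_2f_3$. Explicitly,
\begin{gather}
w_2=\frac{995}{168}+\frac{17}3\eta,\qquad w_3=\frac{15}2a_++\frac{14}3S,\qquad
w_4=-7a_+^2-\frac18a_-^2,\nn\\
w_5=\Big(\frac{7039}{96}+\frac{419}{24}\eta\Big)a_+
+\Big(\frac{65039}{1008}+\frac{635}{36}\eta\Big)S+\frac\cK2 .
\end{gather}
Then $P_0=s_-^2$, $P_n^\infty=u_n+s_-^2w_n$ for $n=2,3,4$, and
$P_5^\infty=u_5+u_3w_2+u_2w_3+s_-^2w_5$. This gives
\begin{align}
P_2^\infty&=\Big(\frac{659}{168}+\frac{13}3\eta\Big)s_-^2+\frac{16}5\epsilon,\nn\\
P_3^\infty&=\Big(\frac{15}2a_++\frac{10}3S\Big)s_-^2-2s_-\cA,\nn\\
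P_4^\infty&=-\Big(6a_+^2+\frac18a_-^2\Big)s_-^2,\nn\\
P_5^\infty&=\Big[\Big(\frac{5215}{96}+\frac{307}{24}\eta\Big)a_+
+\Big(\frac{49015}{1008}+\frac{35}4\eta\Big)S+\frac\cK2\Big]s_-^2
-\Big(\frac{995}{84}+\frac{20}3\eta\Big)s_-\cA
+\Big(\frac{72}5a_++\frac{64}5S\Big)\epsilon .
\end{align}

\emph{Scalar horizon flux.} Multiplying Eq.~\eqref{eq:FH} by the same factor gives
\be
P_3^H=-H_0,\qquad P_5^H=-\Big(\frac{1331}{168}+\frac{11}3\eta\Big)H_0+3H_1 .
\ee

\emph{Metric sector.} The GR spin-orbit term of $\cR$ is
$(e_3-f_3)v^3=(\frac{25}4a_++\frac{19}6S)v^3$. By Eqs.~\eqref{eq:eG}
and~\eqref{eq:fG},
\be
\frac ef=\cG^{-2/3}\Big[1+\Big(\frac{25}4a_++\frac{19}6S-\frac{28}3\epsilon a_+\Big)v^3
+\dots\Big].
\ee
The $\cO(\epsilon)$ part is $-\frac23\epsilon-(\frac{27}2a_++\frac{19}9S)\epsilon v^3$.
Hence
\be
P_2^g=\frac{64}5\epsilon,\qquad
P_5^g=\Big(\frac{1296}5a_++\frac{608}{15}S\Big)\epsilon .
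\ee

\emph{Drift.} At fixed $\omega$, the Newtonian $1/\dot\omega$ is proportional to
$m^{1/3}/(m_1m_2)$. Small changes $\delta m_A$ and $\delta S_A$ thus change $\cR$ by
\be
\sum_A\Big[-\Big(\frac1{X_A}-\frac13\Big)\delta m_A
+\Big(\frac{25}{4X_A}+\frac{19}6\Big)v^3\,\delta S_A\Big].
\ee
We insert the $\cO(\zeta)$ terms of Eqs.~\eqref{eq:Sdrift} and~\eqref{eq:mdrift}, and
include Eq.~\eqref{eq:sdrift}. The result is
\be
P_4^d=\frac\eta8s_-\cC,\qquad
P_5^d=\frac\eta9H_0-\frac13H_1
+\Big(\frac{25}4H_1+\frac{19}6\eta H_0\Big)\ln\frac v{v_0}.
\ee

In the stationary phase approximation, the phase of the dominant GW harmonic obeys
$d^2\Psi/d\omega^2=2/\dot\omega$, where $\omega=\pi f_{\rm GW}$. A term $v^k$ in $\cR$
then contributes
\be
\frac3{128\eta}\,\frac{40}{(k-5)(k-8)}\,v^{k-5}
\ee
to $\Psi$. Differentiating with respect to $k$ shows that $v^3\ln v$ contributes
$\frac3{128\eta}\,4v^{-2}(\ln v+\frac7{10})$. Relative to $P_0$, the terms $P_2,\dots,P_5$
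are thus weighted by $\frac74$, $\frac52$, $\frac{35}9$ and $7$. Adding the four
contributions, we arrive at
\be
\boxed{\;
\Psi=\Psi_{\rm GR}+\delta\Psi_{\rm NS}-\frac5{7168\,\eta\,v^7}
\Big\{s_-^2+\psi_2v^2+\psi_3v^3+\psi_4v^4
+\Big[\psi_5+\psi_{5L}\Big(\ln\frac v{v_0}+\frac7{10}\Big)\Big]v^5
+\cO(v^6)\Big\}\;}
\label{eq:phase}
\ee
with
\begin{align}
\psi_2={}&\Big(\frac{659}{96}+\frac{91}{12}\eta\Big)s_-^2+28\,\epsilon,\\
\psi_3={}&\Big(\frac{75}4a_++\frac{25}3S\Big)s_-^2-5s_-\cA-\frac52H_0,\label{eq:psi3}\\
\psi_4={}&-\Big(\frac{70}3a_+^2+\frac{35}{72}a_-^2\Big)s_-^2
+\frac{35}{72}\eta\,s_-\cC,\\
\psi_5={}&\Big[\Big(\frac{36505}{96}+\frac{2149}{24}\eta\Big)a_+
+\Big(\frac{49015}{144}+\frac{245}4\eta\Big)S+\frac72\cK\Big]s_-^2
-\Big(\frac{995}{12}+\frac{140}3\eta\Big)s_-\cA\nn\\
&+\Big(\frac{9576}5a_++\frac{1120}3S\Big)\epsilon
-\Big(\frac{1331}{24}+\frac{224}9\eta\Big)H_0+\frac{56}3H_1,\\
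\psi_{5L}={}&\frac{175}4H_1+\frac{133}6\eta H_0 .\label{eq:psi5L}
\end{align}
Here $\delta\Psi_{\rm NS}$ denotes the known 0.5PN, 1PN and 1.5PN terms for non-spinning
bodies~\cite{SMB,BBT,Lyu}, evaluated with the charges of Eq.~\eqref{eq:charge}. The terms
$s_-^2$ and $\psi_2$ are also known. We display them to fix our definition of the
masses. The remainder may contain logarithms. As usual, linearizing in $\zeta$ assumes
that the inspiral is driven mainly by quadrupole radiation.

Each power-law term maps to the parametrized post-Einsteinian form
$\beta_{\rm ppE}(\pi\mathcal Mf_{\rm GW})^{b_{\rm ppE}}$~\cite{ppE}, with
$\mathcal M=\eta^{3/5}m$, through
\be
\beta_{\rm ppE}=-\frac5{7168}\,\eta^{(2-n)/5}\psi_n,\qquad b_{\rm ppE}=\frac{n-7}3 .
\ee
The logarithm has no such form. A change of $v_0$ is equivalent to an $\cO(\zeta)$ shift
of the spins, but no constant shift of the parameters removes the logarithm itself.

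Three cases illustrate the result.

\emph{Identical BHs.} Here $s_-=0$ and there is no dipole radiation. The 0PN term can be
absorbed into the chirp mass. The leading correction that cannot be absorbed is the
horizon term of Eq.~\eqref{eq:psi3},
\be
\delta\Psi=\frac{25}{224}\,\zeta_3\,\chi\Big(\frac{2\sigma}{1+\sigma}\Big)^2v^{-4}.
\ee
This is of 0.5PN order, where the GR phase has no term. Without the horizon flux, the
0.5PN coefficient would vanish for these binaries.

\emph{A BH and a non-spinning neutron star.} For the Gauss-Bonnet combination of
couplings, the star has no scalar charge~\cite{YSYT,YSY}. We set $s_2=a_2=0$, and the
logarithm disappears:
\begin{align}
\frac{\psi_3}{s_1^2}&=\Big(\frac{55}4+\frac{25}3X_1\Big)a_1,\qquad
\frac{\psi_4}{s_1^2}=-\frac{1715}{72}a_1^2+\frac{35}{72}\eta\gamma_1,\nn\\
\frac{\psi_5}{s_1^2}&=\Big[\frac{9515}{32}+\frac{343}8\eta
+\Big(\frac{49015}{144}+\frac{245}4\eta\Big)X_1\Big]a_1
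+\frac72X_1^3\chi_1(1+3\chi_1^2).
\end{align}

\emph{An unequal-mass BH binary.} Take $(m_1,m_2)=(12,6)M_\odot$ and
$\chi_1=\chi_2=0.6$. Relative to the dipole term, the spin terms in
Eq.~\eqref{eq:phase} are
\be
11.5\,v^3-8.4\,v^4+\big[883+14.6\ln(v/v_0)\big]v^5 .
\ee
At $v=v_0=0.2$, a GW frequency of about $29$~Hz, they equal $0.09$, $-0.01$ and $0.28$.
The 1.5PN term is thus three times the 0.5PN term in the band of ground-based detectors.
Part of it will be degenerate with the masses and spins.

%======================================================================
\section{Conclusions and discussions}
\label{sec:conclusions}

We have derived all spin-dependent corrections to the inspiral phase of aligned-spin BH
binaries in quadratic gravity through 1.5PN order, at leading order in the coupling.
Combined with the known non-spinning terms, they complete the phase to 2.5PN orders
beyond the dipole term of~\cite{YSYT}.

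The horizons matter much earlier than in GR. There, absorption first affects the phase
2.5PN orders beyond the leading term. Here it does so 1.5PN orders beyond the dipole
term, and it supplies the leading non-degenerate effect for identical spinning BHs. The
slow evolution of the BH parameters also has to be kept, at 1PN and 1.5PN order.

The specific form of the charge was used only in the drift term $\cC$. With $\gamma_A$
recomputed from $\partial s_A/\partial\chi_A$, our formulas apply to other theories in
which BHs carry a small massless scalar charge, whenever the power counting of
Sec.~\ref{sec:counting} holds.

Our derivation rests on the standard tools of PN theory, namely effective sources,
asymptotic matching and adiabatic balance. The flux at infinity has been compared with
an independent calculation only in the test-mass limit. Its new terms at finite mass
ratio, and the horizon terms, have not been compared with one. We have not treated
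precession, eccentricity or nearly extremal spins, and we have not estimated how the new
terms change observational bounds.

The next order is 2PN, where the Chern-Simons term of~\cite{YSYT,YYT} appears. The
even-parity sector at that order requires the next-to-leading spin-spin dipole moment,
the spin-orbit tail, and the response of a Kerr BH to combined scalar and
gravitomagnetic tides. Equation~\eqref{eq:dipole} should be a convenient starting point
for the first of these.

\appendix
%======================================================================
\section{Mixed-parity terms}
\label{app:mixed}

Reflection through the orbital plane maps a solution with couplings
$(\alpha_3,\alpha_4)$ to one with $(\alpha_3,-\alpha_4)$. It preserves $\omega$, the
masses and the $z$ components of the spins. It also preserves the energy, the angular
momentum along $\hat{\bm z}$, and their fluxes at infinity and through the horizons. None
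of these quantities can therefore contain a term proportional to $\alpha_3\alpha_4$.

Quantities that are odd under the reflection can contain such terms. A spinning BH has a
scalar dipole $\bm p_A\propto\alpha_4\chi_A\hat{\bm z}$~\cite{YSYT}, which interacts with
the charge of its companion. The resulting force along $\hat{\bm z}$ is constant and of
order $\zeta v^6$. It displaces the bodies out of the plane by $\cO(\zeta v^2)\,b$. The
torque is of order $\zeta v^4$ and rotates with the orbit, so it adds an oscillating term
of order $\zeta v$ to the spins. Neither effect is secular.

The remaining possibility is a recoil along $\hat{\bm z}$, which would Doppler shift the
signal. A momentum flux of order $\zeta v^n$ builds up a velocity of order
$\zeta v^{n-8}$. It would thus affect the phase at the order we consider if $n\le11$.

The tensor momentum flux is $\cO(v^{11})$ in GR and lies in the orbital plane. The
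deformations above change the multipole moments at relative order $\zeta v^2$, so they
give a $z$ component with $n\ge13$.

For the scalar field, the leading momentum flux is $\frac2{15}\ddot I_j\dddot I_{jk}$,
which by power counting has $n=11$. However, $I_j=Dn^j$, while
\be
I_{jz}=(y_1p_1-y_2p_2)\,n^j .
\ee
Hence $\ddot I_j$ lies along $\bm n$ and $\dddot I_{jz}$ along $\bm\lambda$, and their
product vanishes. Mixed-parity terms do not affect the phase through 1.5PN order.

%======================================================================
\section{Assembling the spin-orbit flux}
\label{app:algebra}

The coefficients $u_2$, $u_3$ and $u_4$ follow directly from Eqs.~\eqref{eq:Dc}
and~\eqref{eq:D2}:
\be
u_2=2s_-\big(s_1c_1^{(2)}-s_2c_2^{(2)}\big)+\frac{16}5(s_1X_2+s_2X_1)^2,\qquad
u_3=2s_-\big(s_1Y_1^{(3)}-s_2Y_2^{(3)}\big),\qquad u_4=a_+^2s_-^2 .
\ee
At the next order,
\begin{align}
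u_5={}&2s_-\big(s_1c_1^{(5)}-s_2c_2^{(5)}\big)
+2\big(s_1c_1^{(2)}-s_2c_2^{(2)}\big)\big(s_1Y_1^{(3)}-s_2Y_2^{(3)}\big)\nn\\
&+\frac{64}5(s_1X_2+s_2X_1)\big(s_1X_2Y_1^{(3)}+s_2X_1Y_2^{(3)}\big).
\end{align}
By symmetry, it is enough to find the coefficient of $a_1$. Let $X=X_1$. The
coefficients of $a_1$ in $Y_1^{(3)}$ and $Y_2^{(3)}$ are $-1-\frac23X$ and $-\frac23X$.
Those in $c_1^{(5)}$ and $c_2^{(5)}$ are the two polynomials of Eq.~\eqref{eq:c5}, both
evaluated at $X$. Equation~\eqref{eq:c2} gives
\be
c_1^{(2)}=-\frac{13}5+\frac{38}{15}X-\frac{14}{15}X^2,\qquad
c_2^{(2)}=-1-\frac23X-\frac{14}{15}X^2 .
\ee
The coefficient of $a_1$ in $u_5$ is then $k_{11}s_1^2+k_{12}s_1s_2+k_{22}s_2^2$, where
\begin{align}
k_{11}&=-4+\frac{34}3X-\frac{46}9X^2-\frac{44}9X^3,\nn\\
k_{12}&=-\frac85-\frac{302}{15}X+\frac{50}9X^2+\frac{88}9X^3,\nn\\
k_{22}&=-4+\frac{20}3X-\frac49X^2-\frac{44}9X^3 .
\end{align}
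This quadratic form equals
$k_{22}s_-^2+(k_{11}-k_{22})s_1s_-+(k_{11}+k_{12}+k_{22})\epsilon$. Using $X^2=X-\eta$,
\be
k_{22}=-4+\frac{16}3\eta+\Big(\frac43+\frac{44}9\eta\Big)X,\qquad
k_{11}-k_{22}=\frac{14}3\eta,\qquad
k_{11}+k_{12}+k_{22}=-\frac{16}{15}(9+2X).
\ee
Multiplying by $a_1$ and adding $1\leftrightarrow2$ yields Eq.~\eqref{eq:u5}.

%======================================================================
\end{document}
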